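\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,final]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\units}{G^{(0)}}
\newcommand{\inv}{^{-1}}
\newcommand{\cp}{\A\rtimes_{\alpha,r}G}
\newcommand{\linner}[2]{{}_{E}\langle #1,#2\rangle}
\newcommand{\rinner}[2]{\langle #1,#2\rangle_{D}}

\title[Morita Equivalence for Proper Groupoid Actions]{A Short Proof of Morita Equivalence for Proper Groupoid Actions}
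\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2009, Brown extended Rieffel's proper actions from groups to groupoids. To each such action he attached a Morita equivalence between its generalized fixed point algebra and a $C^*$-subalgebra of its reduced crossed product. We give a short proof of this theorem, with the same hypotheses and the same bimodule. Working over one source fibre at a time, we realize the bimodule as a space of Hilbert space operators in which both actions and both inner products are operator products. The proof needs neither the approximation argument of Rieffel and Brown nor the theory of square-integrable Hilbert modules. We also show by example that the subalgebra cannot always be replaced by an ideal.
\end{abstract}

\maketitle

\section{Introduction}

When a locally compact group acts freely and properly on a space, a theorem of Green \cite{Green} identifies the crossed product, up to Morita equivalence, with the algebra of functions on the orbit space. Rieffel \cite{Rieffel90} found a version of this theorem for group actions on an arbitrary $C^*$-algebra $A$. Here properness is a condition on a dense subalgebra $A_0$, and the orbit space is replaced by a generalized fixed point algebra $A^\alpha\subset M(A)$. Brown \cite{Brown} carried the theory over to groupoids, and his work has since been applied to groupoid extensions \cite{BaH}, to the Brauer semigroup \cite{BG}, and to bundles of fixed point algebras \cite{BH}. Our purpose is to give a simpler proof of his main result.

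\begin{mthm}[Brown]
Let $(\A,G,\alpha)$ be a groupoid dynamical system which is proper with respect to $A_0$. Then $A_0$ completes to an imprimitivity bimodule between a $C^*$-subalgebra $E$ of $\cp$ and the generalized fixed point algebra $A^\alpha$.
\end{mthm}

The precise statement is \cite[Theorem 3.9]{Brown}, which appears below as Theorem \ref{thm main}.

Two methods are known for results of this kind. The first is Rieffel's. Brown follows it, and we know of no other written proof for groupoids. One completes $A_0$ to a Hilbert $E$-module, shows that invariant multipliers act boundedly on it, and then shows that their operator norms agree with their norms in $M(A)$. The last step takes up most of Brown's proof. It requires an almost norming vector in a direct integral, an approximate unit, a carefully chosen neighborhood of the unit space, and several nested estimates.

The second method was developed for groups by Exel \cite{Exel} and Meyer \cite{Meyer}, and has a forerunner in Connes's work on foliations \cite{Connes}. It converts elements of $A_0$ into operators between the Hilbert modules $A$ and $L^2(G,A)$, so that inner products become operator products. The price is a theory of square-integrable elements. One has to prove that the relevant averages over $G$ converge strictly (\cite[Proposition 4.6]{Rieffel04}, \cite[Proposition 6.5]{Meyer}; see also \cite[Section 2]{BE}) and that the resulting operators are adjointable \cite[Section 4]{Meyer}. Meyer points out that most of his results extend to groupoids once this theory has been translated, but he does not carry out the translation.

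We take from Exel and Meyer the idea of turning inner products into operator products. From Rieffel and Brown we take the computation which shows that the $E$-valued inner product is positive. Our observation is that this computation, done on a Hilbert space over a single source fibre, already contains the analysis that the theorem needs. It says that a certain integral operator is bounded. A bounded Hilbert space operator always has an adjoint, and this adjoint is the operator we want, so square-integrability comes out as a consequence. Nothing has to be proved about how the operators vary from fibre to fibre, because properness already places both inner products in $C^*$-algebras on which the fibre representations are jointly faithful. Thus the norm comparison of the first method and the integration theory of the second both drop out.

Section \ref{sec prelim} recalls the definitions and proves two routine facts about regular representations. The proof of the theorem is in Section \ref{sec proper}; it uses the definitions of \cite{Brown} but none of its results. Section \ref{sec example} gives a proper action of $\Z$ for which $A^\alpha$ is not Morita equivalent to any ideal of the crossed product.

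\subsection{Conventions}
We keep the standing hypotheses of \cite{Brown}. The groupoid $G$ is second countable, locally compact and Hausdorff, with range and source maps $r$ and $s$ and left Haar system $\{\lambda^u\}_{u\in\units}$. The image of $\lambda^u$ under inversion is written $\lambda_u$; it is a Radon measure with support $G_u:=s\inv(u)$. Representations of $C^*$-algebras are nondegenerate, and a bar marks the extension of a homomorphism to multiplier algebras. Hilbert space inner products $(\cdot\mid\cdot)$ are linear in the first variable.

\section{Preliminaries}\label{sec prelim}

\subsection{Dynamical Systems}
Let $\A$ be an upper semicontinuous $C^*$-bundle over $\units$ whose section algebra $A=\Gamma_0(\units,\A)$ is separable; see \cite[Appendix C]{Williams}. The relative topology on each fibre $A(u)$ is its norm topology. Evaluation $a\mapsto a(u)$ maps $A$ onto $A(u)$, and so extends to a homomorphism $m\mapsto m(u)$ from $M(A)$ to $M(A(u))$.

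A \emph{groupoid dynamical system} $(\A,G,\alpha)$ consists of such a bundle and $*$-isomorphisms $\alpha_\gamma:A(s(\gamma))\to A(r(\gamma))$ such that $\alpha_{\gamma\eta}=\alpha_\gamma\circ\alpha_\eta$ and $(\gamma,x)\mapsto\alpha_\gamma(x)$ is continuous. We fix one for the rest of this section.

\subsection{The Reduced Crossed Product}
By a \emph{section} of $r^*\A$ we mean a continuous map $f:G\to\A$ with $f(\gamma)\in A(r(\gamma))$. The compactly supported sections form a $*$-algebra $\Gamma_c(G,r^*\A)$ under convolution \cite[Proposition 4.4]{MW}.

The reduced norm is defined in \cite{Brown} as follows. Write a separable representation $\pi$ of $A$ as a direct integral $\int^\oplus_{\units}\pi_u\,d\mu(u)$, where, for almost every $u$, $\pi_u$ is a representation of $A(u)$ on a separable space $\Hs_u$ \cite[Appendix F]{Williams}. The \emph{regular representation} $\ind\pi$ acts on the measurable fields $h(\gamma)\in\Hs_{s(\gamma)}$ with $\|h\|^2=\iint\|h(\gamma)\|^2\,d\lambda_u(\gamma)\,d\mu(u)<\infty$ by
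\begin{equation}\label{eq ind}
(\ind\pi(f)h)(\gamma)=\int\pi_{s(\gamma)}\bigl(\alpha_\gamma\inv(f(\eta))\bigr)h(\eta\inv\gamma)\,d\lambda^{r(\gamma)}(\eta).
\end{equation}
Completing $\Gamma_c(G,r^*\A)$ in the norm $\|f\|_r:=\sup_\pi\|\ind\pi(f)\|$ gives $\cp$.

We will only need point masses $\mu$. In that case $\pi$ is a representation $\rho$ of a single fibre $A(u)$ on a separable space $\Hs$, and $\ind\rho$ acts on $L^2(G_u,\lambda_u;\Hs)$. We call such a pair $(u,\rho)$ a \emph{fibre representation}. Direct sums below run over all fibre representations, one from each unitary equivalence class. The next lemma is well known; compare \cite{SW} for the scalar case.

\begin{lem}\label{lem faithful}
The representation $L:=\bigoplus\ind\rho$ of $\cp$ and the representation $\Pi:m\mapsto\bigoplus\bar\rho(m(u))$ of $M(A)$ are faithful.
\end{lem}

\begin{proof}
Let $f\in\Gamma_c(G,r^*\A)$. The right side of \eqref{eq ind} involves $h$ only on $G_{s(\gamma)}$, so
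\[
\|\ind\pi(f)h\|^2=\int\bigl\|\ind\pi_u(f)(h|_{G_u})\bigr\|^2\,d\mu(u)\leq\|L(f)\|^2\|h\|^2 .
\]
Hence $\|f\|_r=\|L(f)\|$, and $L$ is isometric. Each $A(u)$ has a faithful separable representation. So if $\Pi(m)=0$, then $(am)(u)=0$ for all $a\in A$ and $u\in\units$, and thus $m=0$.
\end{proof}

For a section $f$ of $r^*\A$, let $\|f\|_I$ be the supremum over $u\in\units$ of the integrals $\int\|f(\gamma)\|\,d\lambda^u(\gamma)$ and $\int\|f(\gamma)\|\,d\lambda_u(\gamma)$. We call $f$ \emph{integrable} if $\|f-f_n\|_I\to0$ for some sequence $f_n\in\Gamma_c(G,r^*\A)$. Such sections are regarded as elements of the crossed product in the usual way, which we now spell out.

\begin{lem}\label{lem kernel}
The map $f\mapsto\lim f_n$ embeds the space of integrable sections in $\cp$. If $f$ is integrable, $(u,\rho)$ is a fibre representation on $\Hs$, and $h,k\in C_c(G_u,\Hs)$, then
\begin{equation}\label{eq kernel}
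(\ind\rho(f)h\mid k)=\iint\Bigl(\rho\bigl(\alpha_\gamma\inv(f(\gamma\eta\inv))\bigr)h(\eta)\Bigm| k(\gamma)\Bigr)\,d\lambda_u(\eta)\,d\lambda_u(\gamma).
\end{equation}
\end{lem}

\begin{proof}
For compactly supported $f$, we get \eqref{eq kernel} by replacing $\eta$ with $\gamma\eta\inv$ in \eqref{eq ind}. For any section $f$, invariance of the Haar system shows that the $\lambda_u$-integral of $\|f(\gamma\eta\inv)\|$ in either variable is at most $\|f\|_I$. By the Cauchy--Schwarz inequality, the right side of \eqref{eq kernel} is therefore bounded by $\|f\|_I\|h\|_2\|k\|_2$. With Lemma \ref{lem faithful}, this gives $\|\cdot\|_r\leq\|\cdot\|_I$ on $\Gamma_c(G,r^*\A)$. So for integrable $f$ the limit $\lim f_n$ exists in $\cp$ and depends only on $f$, and the same bound lets us pass to the limit in \eqref{eq kernel}. If $\lim f_n=0$, then the continuous kernel in \eqref{eq kernel} vanishes for every $(u,\rho)$, and setting $\eta=u$ gives $f=0$.
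\end{proof}

\subsection{Imprimitivity Bimodules}\label{sec bimodules}
Let $E_0$ and $D_0$ be dense $*$-subalgebras of $C^*$-algebras $E$ and $D$. An \emph{$E_0$--$D_0$ pre-imprimitivity bimodule} \cite[Definition 3.9]{RW} is an $E_0$--$D_0$ bimodule with sesquilinear pairings $\linner{\cdot}{\cdot}$ and $\rinner{\cdot}{\cdot}$, taking values in $E_0$ and $D_0$, such that for all $x,y,z$ in the bimodule, $e\in E_0$ and $m\in D_0$:
\begin{enumerate}
\item[(I1)] $\linner{ex}{y}=e\,\linner{x}{y}$, $\linner{x}{y}^*=\linner{y}{x}$ and $\linner{x}{x}\geq0$ in $E$, and likewise $\rinner{x}{ym}=\rinner{x}{y}\,m$, $\rinner{x}{y}^*=\rinner{y}{x}$ and $\rinner{x}{x}\geq0$ in $D$;
\item[(I2)] the values of the pairings span dense subspaces of $E$ and $D$;
\item[(I3)] $\rinner{ex}{ex}\leq\|e\|^2\rinner{x}{x}$ and $\linner{xm}{xm}\leq\|m\|^2\,\linner{x}{x}$;
\item[(I4)] $\linner{x}{y}z=x\rinner{y}{z}$.
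\end{enumerate}
The completion of such a bimodule is an $E$--$D$ imprimitivity bimodule \cite[Proposition 3.12]{RW}, so $E$ and $D$ are Morita equivalent.

\section{Proper Actions}\label{sec proper}

\subsection{Representing Proper Dynamical Systems}
We start with Brown's definition \cite[Definition 3.1]{Brown}. For a subspace $A_0\subset A$, put
\[
M(A_0)^\alpha:=\{m\in M(A):A_0m\subset A_0\text{ and }\bar\alpha_\gamma(m(s(\gamma)))=m(r(\gamma))\text{ for all }\gamma\}.
\]

\begin{defn}\label{def proper}
A groupoid dynamical system $(\A,G,\alpha)$ is \emph{proper} with respect to a dense $*$-subalgebra $A_0\subset A$ if the following hold for all $a,b\in A_0$.
\begin{enumerate}
\item[(P1)] The section $\linner{a}{b}:\gamma\mapsto a(r(\gamma))\,\alpha_\gamma\bigl(b(s(\gamma))^*\bigr)$ is integrable.
\item[(P2)] There is a (necessarily unique) $\rinner{a}{b}\in M(A_0)^\alpha$ such that
\[
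(c\rinner{a}{b})(u)=\int c(u)\,\alpha_\gamma\bigl((a^*b)(s(\gamma))\bigr)\,d\lambda^u(\gamma)\qquad(c\in A_0,\ u\in\units).
\]
\end{enumerate}
\end{defn}

\begin{rmk}
In \cite{Brown}, condition (P1) for $f=\linner{a}{b}$ is also phrased by asking that the scalar function $\|f(\cdot)\|$ be an $I$-norm limit of functions $\varphi_n\in C_c(G)$. That wording implies ours. Indeed, if $\chi_n\in C_c(G,[0,1])$ equals $1$ on $\supp\varphi_n$, then $\|f(\gamma)-\chi_n(\gamma)f(\gamma)\|\leq\bigl|\|f(\gamma)\|-\varphi_n(\gamma)\bigr|$ for all $\gamma$.
\end{rmk}

Set $E_0:=\spn\linner{A_0}{A_0}$ and $D_0:=\spn\rinner{A_0}{A_0}$. The space $D_0$ acts on the right of $A_0$ by multiplication in $M(A)$, and $f\in E_0$ acts on the left by
\begin{equation}\label{eq action}
(f\cdot c)(u):=\int f(\gamma)\,\alpha_\gamma(c(s(\gamma)))\,d\lambda^u(\gamma).
\end{equation}
By (P1), the integrals in \eqref{eq action} and (P2) converge absolutely in $A(u)$. Comparing their integrands gives
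\begin{equation}\label{eq assoc}
\linner{a}{b}\cdot c=a\rinner{b}{c}\in A_0\qquad(a,b,c\in A_0).
\end{equation}

The following lemma is the heart of the proof. Its operators are Hilbert space counterparts of the bra and ket operators of \cite{Meyer}. Equation \eqref{eq factor} is the positivity computation mentioned in the introduction; compare \cite[Lemma 3.8]{Brown} and \cite[Proposition 6.5]{Meyer}.

\begin{lem}\label{lem key}
Suppose $(\A,G,\alpha)$ is proper with respect to $A_0$, and let $(u,\rho)$ be a fibre representation on $\Hs$. For $a\in A_0$ and $\gamma\in G_u$, put $\hat a(\gamma):=\rho\bigl(\alpha_\gamma\inv(a(r(\gamma)))\bigr)$. Then
\[
(T^\rho_av)(\gamma):=\hat a(\gamma)v
\]
defines a bounded operator $T^\rho_a:\Hs\to L^2(G_u,\lambda_u;\Hs)$. For $a,b\in A_0$ and $m\in M(A_0)^\alpha$ we have
\begin{enumerate}
\item[(a)] $T^\rho_a(T^\rho_b)^*=\ind\rho(\linner{a}{b})$,
\item[(b)] $(T^\rho_a)^*T^\rho_b=\bar\rho\bigl(\rinner{a}{b}(u)\bigr)$,
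\item[(c)] $T^\rho_{am}=T^\rho_a\,\bar\rho(m(u))$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\hat a$ is bounded and norm continuous, so we may define
\[
S_ah:=\int\hat a(\gamma)^*h(\gamma)\,d\lambda_u(\gamma)\qquad(h\in C_c(G_u,\Hs)).
\]
Since $\linner{a}{b}(\gamma\eta\inv)=a(r(\gamma))\,\alpha_\gamma\alpha_\eta\inv\bigl(b(r(\eta))^*\bigr)$, the kernel of $\linner{a}{b}$ in \eqref{eq kernel} is $\hat a(\gamma)\hat b(\eta)^*$. Therefore
\begin{equation}\label{eq factor}
\bigl(\ind\rho(\linner{a}{b})h\mid k\bigr)=(S_bh\mid S_ak)\qquad(h,k\in C_c(G_u,\Hs)).
\end{equation}
Taking $b=a$ and $k=h$, we see that $S_a$ extends to a bounded operator from $L^2(G_u,\lambda_u;\Hs)$ to $\Hs$. Its adjoint satisfies
\[
(S_a^*v\mid h)=(v\mid S_ah)=\int(\hat a(\gamma)v\mid h(\gamma))\,d\lambda_u(\gamma)\qquad(h\in C_c(G_u,\Hs)).
\]
Two locally integrable $\Hs$-valued functions with the same integrals against $C_c(G_u,\Hs)$ agree almost everywhere. So $T_a^\rho=S_a^*$ is a bounded operator into $L^2(G_u,\lambda_u;\Hs)$, and \eqref{eq factor} is (a).

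For (b), let $c\in A_0$ and $v,w\in\Hs$. Then
\begin{align*}
\bigl(T^\rho_bv\mid T^\rho_a\,\rho(c(u))^*w\bigr)
&=\int\bigl(\rho(c(u))\,\hat a(\gamma)^*\hat b(\gamma)v\mid w\bigr)\,d\lambda_u(\gamma)\\
&=\bigl(\bar\rho(\rinner{a}{b}(u))v\mid\rho(c(u))^*w\bigr),
\end{align*}
where the second equality is (P2) with $\gamma$ replaced by $\gamma\inv$. The vectors $\rho(c(u))^*w$ span a dense subspace of $\Hs$, so (b) follows.

Finally, the invariance of $m$ gives $\alpha_\gamma\inv\bigl((am)(r(\gamma))\bigr)=\alpha_\gamma\inv\bigl(a(r(\gamma))\bigr)\,m(u)$ for $\gamma\in G_u$, which proves (c).
\end{proof}

\subsection{Morita Equivalence}

\begin{thm}[{\cite[Theorem 3.9]{Brown}}]\label{thm main}
Suppose $(\A,G,\alpha)$ is proper with respect to $A_0$. Then $E_0$ is a $*$-subalgebra of $\cp$ and $D_0$ is a $*$-subalgebra of $M(A)$. Let $E$ and $A^\alpha$ be their closures in these $C^*$-algebras. With the actions and pairings above, $A_0$ is an $E_0$--$D_0$ pre-imprimitivity bimodule for the norms of $E$ and $A^\alpha$. In particular, the generalized fixed point algebra $A^\alpha$ is Morita equivalent to $E$.
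\end{thm}

\begin{proof}
By Lemma \ref{lem key}(a) we have $\|T_a^\rho\|^2\leq\|\linner{a}{a}\|_r$ for every $\rho$, so $T_a:=\bigoplus T^\rho_a$ is bounded. The linear map $a\mapsto T_a$ is injective. Indeed, if $T_a=0$, then each continuous function $\hat a(\cdot)v$ vanishes on $\supp\lambda_u=G_u$, and evaluating at $u$ gives $\rho(a(u))=0$ for every $(u,\rho)$.

For $a,b,c\in A_0$, $m\in D_0$ and $f\in E_0$ we have
\begin{equation}\label{eq dictionary}
\begin{aligned}
L(\linner{a}{b})&=T_aT_b^*,&\qquad \Pi(\rinner{a}{b})&=T_a^*T_b,\\
T_{am}&=T_a\Pi(m),&\qquad T_{f\cdot c}&=L(f)T_c.
\end{aligned}
\end{equation}
The first three identities are Lemma \ref{lem key}. For the fourth we may take $f=\linner{a}{b}$, and then \eqref{eq assoc} gives $T_{f\cdot c}=T_a\Pi(\rinner{b}{c})=T_aT_b^*T_c=L(f)T_c$. This also shows that the space $X_0:=\{T_a:a\in A_0\}$ satisfies $X_0X_0^*X_0\subset X_0$.

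By Lemma \ref{lem faithful}, $L$ and $\Pi$ are isomorphisms of $\cp$ and $M(A)$ onto $C^*$-algebras of operators, so they preserve norms and order in both directions. Use $T$, $L$ and $\Pi$ to identify
\[
A_0=X_0,\qquad E_0=\spn X_0X_0^*,\qquad D_0=\spn X_0^*X_0 .
\]
By \eqref{eq dictionary}, both actions are now composition of operators, and the pairings are $xy^*$ and $x^*y$. Since $X_0X_0^*X_0\subset X_0$, the spaces $E_0$ and $D_0$ are $*$-algebras and $X_0$ is a bimodule over them. Of the axioms in Section \ref{sec bimodules}, (I1) and (I4) are the rules for multiplying operators and taking adjoints, and (I2) holds by the definition of $E$ and $A^\alpha$. Axiom (I3) reads
\[
x^*e^*ex\leq\|e\|^2x^*x\qquad\text{and}\qquad xmm^*x^*\leq\|m\|^2xx^*,
\]
and these inequalities hold for all bounded operators.
\end{proof}

\begin{rmk}
The imprimitivity bimodule is simply the operator norm closure of $X_0$. The proof never uses that $A_0$ is closed under products or adjoints, so the theorem holds for every dense subspace $A_0$ satisfying (P1) and (P2). For groups, dense subspaces are used in a similar way in \cite{Meyer} and \cite{BE}.
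\end{rmk}

\section{An Example}\label{sec example}

Rieffel requires $A_0$ to be invariant under the group, and concludes that $E$ is an ideal. Definition \ref{def proper} has no such requirement, although \cite[Proposition A.1]{BG} gives a sufficient condition for $E$ to be an ideal. We close by showing that some extra condition is needed. Meyer's fixed point algebras are always Morita equivalent to ideals, so the example also shows that $A^\alpha$ need not be one of them. It is modeled on the actions on compact operators which are used in \cite{Meyer} and \cite{BE} to show that fixed point algebras depend on the choice of dense subspace.

\begin{prop}
There is a proper dynamical system with $G=\Z$ whose generalized fixed point algebra is not Morita equivalent to any ideal of the reduced crossed product.
\end{prop}

\begin{proof}
Let $A=\mathcal{K}(L^2(\T))$ and $\alpha_n=\Ad M_{z^n}$, where $M_f$ is multiplication by $f$. Let $P$ be the $*$-algebra of trigonometric polynomials $p$ with $p(1)=p(-1)$. It contains $z^k$ for even $k$, and $z^k-\frac1N\sum_{j=1}^Nz^{k+2j}$ for odd $k$ and all $N$, so it is dense in $L^2(\T)$. Hence the operators $\theta_{p,q}:v\mapsto(v\mid q)p$ with $p,q\in P$ span a dense $*$-subalgebra $A_0$ of $A$.

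For $p,q,f,g\in P$ we have
\[
\theta_{p,q}\,\alpha_n(\theta_{f,g})\,v=(v\bar g\mid z^n)(z^n\mid q\bar f)\,p .
\]
The second factor vanishes for all but finitely many $n$, which gives (P1). By Parseval's identity,
\[
\sum_{n\in\Z}\theta_{p,q}\,\alpha_n(\theta_{f,g})=\theta_{p,q}M_{f\bar g}=\theta_{p,\,q\bar fg}\in A_0 .
\]
Since $M_{f\bar g}$ is $\alpha$-invariant and each $a^*b$ is a sum of operators $\theta_{f,g}$, condition (P2) holds with $\rinner{a}{b}\in\{M_f:f\in P\}$. As $\rinner{\theta_{1,f}}{\theta_{1,1}}=M_f$, we get $D_0=\{M_f:f\in P\}$. Thus
\[
A^\alpha\cong\{f\in C(\T):f(1)=f(-1)\},
\]
whose primitive ideal space is a figure eight.

On the other hand, $\alpha$ is implemented by a unitary representation of $\Z$, so the crossed product is isomorphic to $A\otimes C(\T)$. The primitive ideal space of any of its ideals is therefore an open subset of $\T$, and so is not a figure eight. The result follows because Morita equivalent $C^*$-algebras have homeomorphic primitive ideal spaces \cite[Corollary 3.33]{RW}.
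\end{proof}

\end{document}
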